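\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[A parity proof of a cuspidality criterion]
{A Parity Proof of the Cuspidality Criterion for the Functorial
Product on ${\bf GL(2) \times GL(3)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle


\section{Introduction}

When is the product $\Pi = \pi \boxtimes \pi'$ of a cusp form $\pi$
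on $\GL(3)$ and a cusp form $\pi'$ on $\GL(2)$ again cuspidal? Kim
and Shahidi, who constructed $\Pi$ (\cite{KSh}), found when it has a
constituent of degree at most $2$, and left the rest of the question
open. Wang (\cite{Wa}) answered it when $\pi$ is a symmetric square.
The full answer, Theorem A below, is the main theorem of Ramakrishnan
and Wang (\cite{RW}), who used it to produce non-selfdual cuspidal
cohomology for $\GL(6)$. It has since become a standard tool; see
\cite{TZ} for a recent use. The object of this note is to give it a
short proof.

The difficulty is to show that $\Pi$ cannot be a sum $\sigma_1
\boxplus \sigma_2$ of two cusp forms on $\GL(3)$ when $\pi'$ is not
dihedral. In section 7 of \cite{RW} the exterior cube of $\Pi$ is
expanded in two ways and twisted by characters. If $\pi$ has no
self-twist, this shows that the $\sigma_i$ are twists of $\pi$, and
a case analysis of power sums of Satake parameters then produces a
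character inside ${\rm sym}^3(\pi')$. Forms $\pi$ with a self-twist
need a second argument. In both cases the contradiction comes from
the known isobaric types of the symmetric cube.

We keep the two expansions, but we twist by a form on $\GL(2)$,
namely a suitable twist of $\pi'$ itself, and look only at the
\emph{parity} of the order of the pole at $s=1$. The factorization
$\Pi = \pi \boxtimes \pi'$ makes this order $1$ or $3$. The
decomposition $\Pi = \sigma_1 \boxplus \sigma_2$ splits the
$L$-function into two mutually dual halves, and so makes the order
even. That is the entire argument (see section 5). It has no
subcases, it does not identify the $\sigma_i$, and it uses neither
power sums nor the symmetric cube.

This parity argument is the new part of the note, and I have not
seen it elsewhere. The two remaining steps are proved in full, but
their ideas are not new. Constituents of degree at most $2$ are
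treated in section 4 essentially as in section 6 of \cite{RW}; by
counting them we get the isobaric type, again without the symmetric
cube. The dihedral case, in section 6, starts from a cubic self-twist
over a quadratic field, as in Lemma 2.1 of \cite{Wa} and section 8 of
\cite{RW}. Where \cite{RW} goes on to base change $\pi$ to a
non-normal cubic field, we only have to descend a character to that
field. The same descent is used for another purpose by Takanashi
(\cite{Ta}, section 5.2), who also counts poles of exterior cube
$L$-functions, on $\GL(8)$.

One could nowadays approach the criterion through the constituents of
the adjoint lift of $\pi$ to $\GL(8)$ (\cite{Ga}, \cite{Ta}). That
lift rests on the twisted trace formula for triality, and we make no
use of it. The results we do use are listed in section 3. All of them
are used in \cite{RW} as well, and none is taken from that paper.


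\section{The Cuspidality Criterion}

Let $F$ be a number field. A \emph{cusp form} of degree $n$, or on
$\GL(n)/F$, is a cuspidal automorphic representation of
$\GL_n(\mathbb A_F)$, and a \emph{character} of $F$ is an idele class
character. The \emph{type} of an isobaric sum of cusp forms is the
list of their degrees. A \emph{self-twist} of a cusp form $\alpha$ of
degree $n$ is a character $\nu$ with $\alpha \otimes \nu \simeq
\alpha$. Central characters show that then $\nu^n = 1$.

A cusp form $\pi'$ on $\GL(2)/F$ is \emph{dihedral} if it has a
non-trivial self-twist. It is \emph{tetrahedral} if its adjoint lift
$\Ad(\pi')$ is cuspidal and has a non-trivial self-twist. A dihedral
$\pi'$ is attached to a representation of the Weil group $W_F$
induced from a character of a quadratic extension. Its base change
$\pi'_K$ to a finite extension $K$ is attached to the restriction of
this representation to $W_K$, and is \emph{Eisensteinian} when the
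restriction is a sum of two characters.

\begin{main}[Ramakrishnan--Wang] \label{TM:A}
Let $\pi$ and $\pi'$ be cusp forms on $\GL(3)/F$ and $\GL(2)/F$.
Their product $\Pi = \pi \boxtimes \pi'$ fails to be cuspidal if and
only if one of the following holds:

\textnormal{(a)} $\pi'$ is not dihedral, and $\pi \simeq \Ad(\pi')
\otimes \nu$ for some character $\nu$;

\textnormal{(b)} $\pi'$ is dihedral, and there are a non-normal cubic
extension $K/F$ and a character $\chi$ of $K$ such that $L(s,\pi) =
L(s,\chi)$ and $\pi'_K$ is Eisensteinian.

\medskip

In case \textnormal{(a)} the type of $\Pi$ is $(2,2,2)$ if $\pi'$ is
tetrahedral, and $(2,4)$ if it is not. In case \textnormal{(b)} the
type is $(3,3)$.
\end{main}

\emph{Remark:} The equality in (b) is one of Euler products over
$F$, factor by factor. Theorem A of \cite{RW} has $\pi_K$ in place of
$\pi'_K$. This is a misprint, as Theorem 8.1 there shows: the
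representation induced from $\chi$ is always reducible on $W_K$.

\medskip

Twisting $\pi$ and $\pi'$ changes neither (a), nor (b), nor the type
of $\Pi$. So from now on we take $\pi$ and $\pi'$ to be unitary. We
write $\omega$ and $\omega'$ for their central characters.


\section{Preliminaries on Satake parameters and poles}

By a \emph{family} of degree $n$ over $F$ we mean a collection $X =
(X_v)$ of semisimple conjugacy classes in $\GL_n(\C)$, given at almost
all places $v$. Two families are identified if they agree almost
everywhere. We write
\[
X+Y, \qquad XY, \qquad X^\vee, \qquad \Lambda^k X, \qquad \det X
\]
for the direct sum, tensor product, dual, exterior power and
determinant, formed place by place. An automorphic representation and
its family of Satake parameters are denoted by the same letter.
\emph{An identity between families carries no claim of automorphy.}

View $X_v$ as an unramified representation of the local Weil group.
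For a finite extension $L/F$ we can then form the restriction $X_L$,
and the induction $\Ind_L^F Y$ of a family $Y$ over $L$. Induction is
transitive, preserves Euler products, and satisfies
\begin{equation} \label{EQ:proj}
X \cdot \Ind_L^F Y \, = \, \Ind_L^F (X_L Y).
\end{equation}

In each argument $S$ denotes a large finite set of places, outside of
which all the data are unramified and all the identities hold. Put
\[
L^S(s,X) = \prod_{v \notin S} \det(1 - X_v q_v^{-s})^{-1},
\qquad m(X) = -{\rm ord}_{s=1} L^S(s,X),
\]
the latter whenever $L^S(s,X)$ has a meromorphic continuation. Thus
$m(X+Y) = m(X) + m(Y)$.

Let $\mathcal A(F)$ be the set of isobaric sums of unitary cusp forms
over $F$. If a cusp form $\sigma$ occurs $a_\sigma$ times in $\alpha
\in \mathcal A(F)$ and $b_\sigma$ times in $\beta \in \mathcal A(F)$,
put
\[
\ip{\alpha}{\beta} \, = \, \sum_\sigma a_\sigma b_\sigma \, = \,
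\ip{\alpha^\vee}{\beta^\vee}.
\]
So $\alpha$ is cuspidal if and only if $\ip{\alpha}{\alpha} = 1$. We
need the following four known results, which hold over every number
field.

\begin{theorem}[\cite{JS}, \cite{JPSS83}, \cite{Sh}] \label{T:poles}
For $\alpha, \beta \in \mathcal A(F)$ the function $L^S(s,
\alpha\beta^\vee)$ is meromorphic, and $m(\alpha\beta^\vee) =
\ip{\alpha}{\beta}$. In particular, the family of $\alpha$ determines
its constituents and their multiplicities.
\end{theorem}

\begin{theorem} \label{T:lifts}
Let $\beta$ be a unitary cusp form on $\GL(2)/F$.

\textnormal{(i) (\cite{Ra}, Theorem M; \cite{KSh}, Theorem A)} If
$\alpha$ is a unitary cusp form of degree $2$ or $3$, then
$\alpha\beta$ is the family of an element $\alpha \boxtimes \beta$ of
$\mathcal A(F)$.

\textnormal{(ii) (\cite{GJ})} One has $\beta\beta^\vee = 1 +
\Ad(\beta)$, where $\Ad(\beta) \in \mathcal A(F)$ is selfdual, and is
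cuspidal if and only if $\beta$ is not dihedral.
\end{theorem}

\begin{theorem}[\cite{AC}, Chapter 3, Theorem 4.2 and section 6]
\label{T:bc}
Let $\delta$ be a character of $F$ of prime order $p$, with class
field $L$, and let $\alpha$ be a unitary cusp form over $F$.

\textnormal{(i)} If $\alpha \otimes \delta \not\simeq \alpha$, then
$\alpha_L$ is the family of a unitary cusp form over $L$.

\textnormal{(ii)} If $\alpha \otimes \delta \simeq \alpha$ and
$\alpha$ has degree $p$, then $\alpha = \Ind_L^F \lambda$ for a
unitary character $\lambda$ of $L$. The $p$ conjugates of $\lambda$
are distinct, and $\alpha_L$ is their sum.
\end{theorem}

\begin{theorem}[\cite{JPSS79}, section 14; \cite{JPSS81}]
\label{T:cubic}
If $\chi$ is a unitary character of a cubic extension $K/F$, normal
or not, then $\Ind_K^F \chi$ is the family of an element
$I_K^F(\chi)$ of $\mathcal A(F)$, and $L(s, I_K^F(\chi)) = L(s,\chi)$
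factor by factor over $F$.
\end{theorem}

The last two are needed only when $\pi'$ is dihedral.


\section{Proof of Theorem A, Part \#1}

We begin by listing the constituents of $\Pi$ of degree at most $2$.
Let $N$ be the set of characters $\nu$ with $\pi \simeq \Ad(\pi')
\otimes \nu$. Since $\pi$ is cuspidal, Theorem \ref{T:lifts}(ii)
shows that $N$ is non-empty exactly in case (a).

\begin{lemma} \label{T:small}
No character is a constituent of $\Pi$. The constituents of degree
$2$ are the forms $\pi' \otimes \nu$ with $\nu \in N$, and each of
them occurs once.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{T:small}]
We use Theorem \ref{T:poles} throughout. For a unitary character
$\nu$,
\[
\ip{\Pi}{\nu} = m(\pi\pi'\nu^{-1}) =
\ip{\pi}{{\pi'}^\vee \otimes \nu} = 0.
\]
For a unitary cusp form $\sigma$ of degree $2$,
\begin{equation} \label{EQ:two}
\ip{\Pi}{\sigma} = m(\pi\pi'\sigma^\vee) =
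\ip{\pi}{\sigma \boxtimes {\pi'}^\vee}.
\end{equation}
If this is not zero, then $\sigma \boxtimes {\pi'}^\vee$, which has
degree $4$, equals $\pi \boxplus \nu$ for a character $\nu$. It
follows that $\ip{\sigma}{\pi' \otimes \nu} = \ip{\sigma \boxtimes
{\pi'}^\vee}{\nu} = 1$, that is, $\sigma \simeq \pi' \otimes \nu$.
Then $\pi + \nu = \nu\pi'{\pi'}^\vee = \nu + \nu\,\Ad(\pi')$, so $\nu
\in N$. Conversely, if $\sigma = \pi' \otimes \nu$ with $\nu \in N$,
then \eqref{EQ:two} equals $\ip{\pi}{\nu \boxplus \pi} = 1$.
\end{proof}

\begin{corollary} \label{T:types}
If \textnormal{(a)} holds, $\Pi$ has the type stated in Theorem
\ref{TM:A}. If \textnormal{(a)} fails, $\Pi$ is cuspidal or of type
$(3,3)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{T:types}]
If (a) fails, every constituent has degree at least $3$. If (a)
holds, $N$ is a coset of the group of self-twists of $\Ad(\pi')$, and
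the forms $\pi' \otimes \nu$ are distinct because $\pi'$ is not
dihedral. For tetrahedral $\pi'$ there are at least three of them, so
they fill up $\Pi$. Otherwise there is exactly one. Its complement
has degree $4$ and no constituent of degree $1$ or $2$, and is
therefore cuspidal.
\end{proof}


\section{Proof of Theorem A, Part \#2}

Together with Corollary \ref{T:types}, the next statement proves
Theorem \ref{TM:A} for all non-dihedral $\pi'$.

\begin{proposition} \label{T:parity}
If $\pi'$ is not dihedral, then $\Pi$ is not of type $(3,3)$.
\end{proposition}

We need one formula from linear algebra. If $A$ and $B$ have degree
$3$, then
\begin{equation} \label{EQ:cube}
\Lambda^3(A+B) \, = \,
(\det A)(1 + A^\vee B) + (\det B)(1 + B^\vee A).
\end{equation}
Indeed the left side is $\sum_i \Lambda^i A \cdot \Lambda^{3-i} B$,
and in degree $3$ one has $\Lambda^3 A = \det A$ and $\Lambda^2 A =
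(\det A) A^\vee$. We apply \eqref{EQ:cube} twice. The resulting
expansions of $\Lambda^3\Pi$ are, in another form, those of
Proposition 7.1 and Lemma 7.2 of \cite{RW}.

\begin{proof}[Proof of Proposition \ref{T:parity}]
Suppose that $\Pi = \sigma_1 \boxplus \sigma_2$, where $\sigma_i$ is
a unitary cusp form of degree $3$ with central character $\eta_i$.
Put
\[
\rho = \pi' \otimes \omega\omega', \qquad
Z = \rho^\vee \cdot \Lambda^3 \Pi.
\]
The twist in $\rho$ is such that
\begin{equation} \label{EQ:det}
\det \rho \, = \, \omega^2{\omega'}^3 \, = \, \det \Pi \, = \,
\eta_1\eta_2.
\end{equation}

\medskip

\emph{Step 1: $m(Z)$ is defined and is even.}

\medskip

Let $\beta = \rho^\vee \otimes \eta_1$, a unitary cusp form on
$\GL(2)$. Since $\rho$ has degree $2$, we have $\rho = (\det\rho)
\rho^\vee$, and \eqref{EQ:det} gives $\beta^\vee = \eta_2\rho^\vee$.
Hence \eqref{EQ:cube}, with $A = \sigma_1$ and $B = \sigma_2$, reads
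\[
Z \, = \, \beta(1 + \sigma_1^\vee\sigma_2) +
\beta^\vee(1 + \sigma_2^\vee\sigma_1)
\]
after multiplication by $\rho^\vee$. By Theorem \ref{T:lifts}(i) we
may form $\gamma = \sigma_2 \boxtimes \beta \in \mathcal A(F)$, and
then
\[
Z \, = \, \beta + \beta^\vee + \gamma\sigma_1^\vee +
\gamma^\vee\sigma_1.
\]
Theorem \ref{T:poles} applies to each of the four terms. The first
two contribute nothing to $m(Z)$, and so
\[
m(Z) \, = \, \ip{\gamma}{\sigma_1} + \ip{\gamma^\vee}{\sigma_1^\vee}
\, = \, 2\ip{\gamma}{\sigma_1}.
\]

\medskip

\emph{Step 2: $m(Z)$ is odd.}

\medskip

Fix $v \notin S$ and write $\pi'_v = x + y$, with $x$ and $y$ of
degree $1$. Then $\Pi_v = x\pi_v + y\pi_v$ and $\rho_v = \omega_v
(x^2y + xy^2)$. Formula \eqref{EQ:cube}, with $A = x\pi_v$ and $B =
y\pi_v$, gives
\[
\Lambda^3\Pi_v \, = \, \omega_v(x^3 + y^3) + \rho_v\pi_v\pi_v^\vee.
\]
As $\Ad(\pi')_v = xy^{-1} + 1 + yx^{-1}$, we also have
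\[
\rho_v \Ad(\pi')_v \, = \, \omega_v(x^3 + y^3) + 2\rho_v.
\]
Therefore $\Lambda^3\Pi + 2\rho = \rho\,(\pi\pi^\vee + \Ad(\pi'))$.
Multiplying by $\rho^\vee$ and using $\rho\rho^\vee = \pi'{\pi'}^\vee
= 1 + \Ad(\pi')$, we get
\[
Z + 2\pi'{\pi'}^\vee \, = \,
\Pi\,\Pi^\vee + (1 + \Ad(\pi'))\,\Ad(\pi').
\]
Because $\pi'$ is not dihedral, $\Ad(\pi')$ is a selfdual cusp form.
So Theorem \ref{T:poles} yields
\[
m(Z) + 2 \, = \, \ip{\Pi}{\Pi} + 1.
\]
But $\ip{\Pi}{\Pi}$ is $4$ if $\sigma_1 \simeq \sigma_2$, and $2$ if
not. Thus $m(Z)$ is $3$ or $1$, which contradicts Step 1.
\end{proof}


\section{Proof of Theorem A, Part \#3}

Now let $\pi'$ be dihedral. By Corollary \ref{T:types}, $\Pi$ is
cuspidal or of type $(3,3)$, so only the following remains.

\begin{proposition} \label{T:dihedral}
For dihedral $\pi'$, the product $\Pi$ is non-cuspidal if and only if
\textnormal{(b)} holds.
\end{proposition}

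\begin{proof}[Proof of Proposition \ref{T:dihedral}]
Suppose (b) holds, with $\pi'_K = \nu_1 + \nu_2$. The characters
$\chi, \nu_1, \nu_2$ are unitary because $\pi$ and $\pi'$ are. By
\eqref{EQ:proj},
\[
\Pi \, = \, \pi' \cdot \Ind_K^F\chi \, = \,
\Ind_K^F(\chi\nu_1) + \Ind_K^F(\chi\nu_2).
\]
Theorems \ref{T:cubic} and \ref{T:poles} show that $\Pi$ is not
cuspidal.

Conversely, suppose that $\Pi$ is not cuspidal. Let $\delta$ be a
non-trivial self-twist of $\pi'$, let $E$ be its class field, and let
$\theta$ generate $\Gal(E/F)$. By Theorem \ref{T:bc}(ii), $\pi' =
\Ind_E^F \tau$ for a unitary character $\tau$ with $\mu :=
\tau^\theta/\tau \neq 1$.

\medskip

\emph{Step 1: $\mu$ is a self-twist of $\pi_E$.}

\medskip

A cusp form of degree $3$ has no self-twist of order $2$, so $\pi_E$
is cuspidal by Theorem \ref{T:bc}(i). By \eqref{EQ:proj} we have
$\pi'{\pi'}^\vee = \Ind_E^F(1 + \mu)$, and then $\Pi\,\Pi^\vee =
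\Ind_E^F(\pi_E\pi_E^\vee(1+\mu))$. Taking orders of poles,
\[
1 \, < \, \ip{\Pi}{\Pi} \, = \, 1 + \ip{\pi_E \otimes \mu}{\pi_E}.
\]
So $\pi_E \otimes \mu \simeq \pi_E$. In particular $\mu$ has order
$3$.

\medskip

\emph{Step 2: The field $K$.}

\medskip

Let $M/E$ be the class field of $\mu$. Since $\mu^\theta = \mu^{-1}$,
the extension $M/F$ is Galois with group $S_3$. Choose an involution
$t$ in this group and let $K$ be its fixed field. Then $K/F$ is cubic
and non-normal, $M = EK$, and $t$ restricts to $\theta$ on $E$.

The character $\tau_M$ is fixed by $t$, because $\mu_M = 1$. Now a
unitary character of $W_M$ fixed by $t$ induces to a sum of two
unitary characters of $W_K$. The restriction to $W_K$ of the parameter
of $\pi'$ is $\Ind_M^K \tau_M$, and so $\pi'_K$ is Eisensteinian.

\medskip

\emph{Step 3: The character $\chi$.}

\medskip

By Step 1 and Theorem \ref{T:bc}(ii), $\pi_M$ is a sum of three
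distinct unitary characters, each of which induces $\pi_E$. The
family $\pi_M$ comes from $F$, so it is fixed by $t$. By Theorem
\ref{T:poles}, $t$ permutes the three characters. Being an
involution, it fixes one of them, say $\lambda$. As in Step 2,
$\Ind_M^K\lambda = \chi_1 + \chi_2$ for unitary characters $\chi_i$
of $K$. Inducing $\lambda$ to $F$, first through $E$ and then through
$K$, we find
\[
\pi + \pi\delta \, = \, \Ind_E^F \pi_E \, = \, \Ind_M^F\lambda
\, = \, \Ind_K^F\chi_1 + \Ind_K^F\chi_2.
\]
By Theorems \ref{T:cubic} and \ref{T:poles}, $\pi$ is a constituent
of $I_K^F(\chi_i)$ for some $i$. Both have degree $3$, so they are
isomorphic, and $L(s,\pi) = L(s,\chi_i)$. Thus (b) holds.
\end{proof}

Corollary \ref{T:types} and Propositions \ref{T:parity} and
\ref{T:dihedral} together give every assertion of Theorem
\ref{TM:A}.


\begin{thebibliography}{JPSS1983}

\bibitem[AC1989]{AC} J.~Arthur and L.~Clozel,
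\emph{Simple Algebras, Base Change, and the Advanced Theory of the
Trace Formula}, Annals of Math.\ Studies \textbf{120}, Princeton,
1989.

\bibitem[Ga2025]{Ga} W.T.~Gan,
\emph{Triality and adjoint lifting for $\GL(3)$}, arXiv:2512.08307.

\bibitem[GJ1978]{GJ} S.~Gelbart and H.~Jacquet,
\emph{A relation between automorphic representations of $\GL(2)$ and
$\GL(3)$}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{11} (1978),
471--542.

\bibitem[JPSS1979]{JPSS79} H.~Jacquet, I.~Piatetski-Shapiro and
J.~Shalika, \emph{Automorphic forms on $\GL(3)$, II}, Ann.\ of Math.\
(2) \textbf{109} (1979), 213--258.

\bibitem[JPSS1981]{JPSS81} H.~Jacquet, I.~Piatetski-Shapiro and
J.~Shalika, \emph{Rel\`evement cubique non normal}, C.~R.\ Acad.\
Sci.\ Paris S\'er.\ I Math.\ \textbf{292} (1981), 567--571.

\bibitem[JPSS1983]{JPSS83} H.~Jacquet, I.~Piatetski-Shapiro and
J.~Shalika, \emph{Rankin--Selberg convolutions}, Amer.\ J.\ Math.\
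\textbf{105} (1983), 367--464.

\bibitem[JS1981]{JS} H.~Jacquet and J.~Shalika,
\emph{On Euler products and the classification of automorphic
representations}, I and II, Amer.\ J.\ Math.\ \textbf{103} (1981),
499--558 and 777--815.

\bibitem[KSh2002]{KSh} H.~Kim and F.~Shahidi,
\emph{Functorial products for $\GL_2 \times \GL_3$ and the symmetric
cube for $\GL_2$} (with an appendix by C.J.~Bushnell and
G.~Henniart), Ann.\ of Math.\ (2) \textbf{155} (2002), 837--893.

\bibitem[Ra2000]{Ra} D.~Ramakrishnan,
\emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity
one for ${\rm SL}(2)$}, Ann.\ of Math.\ (2) \textbf{152} (2000),
45--111.

\bibitem[RaWa2004]{RW} D.~Ramakrishnan and S.~Wang,
\emph{A cuspidality criterion for the functorial product on $\GL(2)
\times \GL(3)$, with a cohomological application}, IMRN
\textbf{2004}:27, 1355--1394. Numbering follows arXiv:math/0310163.

\bibitem[Sh1981]{Sh} F.~Shahidi,
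\emph{On certain $L$-functions}, Amer.\ J.\ Math.\ \textbf{103}
(1981), 297--355.

\bibitem[Ta2026]{Ta} Y.~Takanashi,
\emph{Twisted endoscopy for triality and adjoint lifting from
$\GL_3$}, arXiv:2612.41393.

\bibitem[TZ2026]{TZ} J.~Thorner and S.~Zhao,
\emph{Landau--Siegel zeros of Rankin--Selberg $L$-functions},
arXiv:2601.04189.

\bibitem[Wa2003]{Wa} S.~Wang,
\emph{On the symmetric powers of cusp forms on $\GL(2)$ of
icosahedral type}, IMRN \textbf{2003}:44, 2373--2390. Numbering
follows arXiv:math/0301074.

\end{thebibliography}

\end{document}
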